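\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ef}{\ensuremath{\mathord{\not{\!\varepsilon}}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\SR}{\mathcal S^{\mathrm R}}
\newcommand{\FR}{\mathcal F^{\mathrm R}}
\newcommand{\QR}{\mathrm{QR}}
\newcommand{\XTR}{\textup{l-XT}^{\mathrm R}}
\newcommand{\cmp}{\mathbin;}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\out}{out}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof for the Composition Hierarchies of\\
  Linear Extended Top-down Tree Transducers}
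\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  F\"ul\"op and Maletti determined the composition hierarchy of linear
  extended top-down tree transducers for every combination of
  $\varepsilon$-freeness, strictness, nondeletion, and regular
  look-ahead.  Depending on the combination, it collapses at power
  $2$, $3$, or~$4$, or it is infinite.  A short proof of the whole
  classification is given that assumes only basic facts on regular
  tree languages.  It includes the theorem of Arnold and Dauchet on
  which the upper bounds rest.  All finite lower bounds follow from
  one parity argument, and all infinite hierarchies from one
  pigeonhole argument.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A rule of a top-down tree transducer~\cite{rou70,tha70} reads one
input symbol.  In an extended top-down tree transducer~\cite{ad76} it
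may read any finite fragment of the input, including the empty one.
The linear transducers of this kind, which never copy a subtree, are a
basic model of syntax-based machine translation~\cite{kg05}.  We write
l-XT for the class of their transformations, and $\XTR$ if deleted
subtrees may be tested by regular look-ahead~\cite{eng77}.  The
prefixes `\ef', `s', and `n' select the transducers in which every
rule reads a symbol ($\varepsilon$-free), writes a symbol (strict),
and keeps all subtrees (nondeleting), respectively.

None of these classes~$\mathcal C$ is closed under composition, so one
asks for the least~$n$ with $\mathcal C^n=\mathcal C^{n+1}$, the
\emph{least power of closedness}.  Arnold and Dauchet showed that it
is~$2$ for \ef snl-XT~\cite[Theorem~6.2]{ad82} (see
also~\cite{dau77}).  F\"ul\"op and Maletti~\cite{fm13} found it for
all other classes, and a revised and extended account was given by
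Engelfriet, F\"ul\"op, and Maletti~\cite{efm17}.  We reprove the
complete result.

\begin{theorem}[\cite{ad82,fm13,efm17}]
  \label{thm:main}
  The least powers of closedness are those of Table~\ref{tab:results},
  where $\infty$ means that $\mathcal C^n\subsetneq\mathcal C^{n+1}$
  for all $n\geq1$.
\end{theorem}

\begin{table}[t]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{|l|c|c|c|}
    \hline
    Class & Short name & Least power & Proved in \\ \hline
    \ef snl-XT${}={}$\ef snl-XT$^{\mathrm R}$ & $\cE$ & $2$ &
      Theorem~\ref{thm:upper}, Corollary~\ref{cor:lower} \\
    \ef sl-XT, \ef sl-XT$^{\mathrm R}$ & $\cS$, $\SR$ & $2$ &
      Theorem~\ref{thm:upper}, Corollary~\ref{cor:lower} \\
    \ef l-XT$^{\mathrm R}$ & $\FR$ & $3$ &
      Theorem~\ref{thm:upper}, Corollary~\ref{cor:lower} \\
    \ef l-XT & $\cF$ & $4$ &
      Theorem~\ref{thm:upper}, Corollary~\ref{cor:lower} \\ \hline
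    all other combinations & & $\infty$ & Theorem~\ref{thm:inf} \\
    \hline
  \end{tabular}
  \caption{Least powers of closedness.}
  \label{tab:results}
\end{table}

The proof has three parts.  For each of them we say what is taken from
earlier work and what is simpler here.

\emph{Upper bounds.}  We keep the reduction of~\cite{fm13} to the
class~$\cE$, which in turn builds on~\cite{dau77,eng77}.  The theorem
of Arnold and Dauchet, which is quoted there, is proved here
(Lemma~\ref{lm:stripes}).  Among three consecutive transducers, we cut
the derivations of the middle one into thick stripes and hand these
alternately to its two neighbors.  The device is analogous to the
block partitioning of reversible cellular automata~\cite{kar96,sw04}.
We have not compared it in detail with the proof in~\cite{ad82} and
claim no priority for the idea.  One merging lemma serves both this
step and all other compositions that we need.

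\emph{Lower bounds.}  The use of links between input and output
positions is due to~\cite{mal11,fm13} and was developed into general
linking theorems in~\cite{fm16}.  Our witness is a variant of the one
in~\cite{fm13}, which extends an example of Dauchet~\cite{dau77}.  As
in~\cite{fm13}, the contradiction is that two subtrees of an
intermediate tree overlap without being nested.  The delicate point in
such an argument is to tell which input subtree is linked to which
output subtree.  We avoid it by counting modulo~$2$, so no linking
theorem is needed.  Moreover, one statement (Theorem~\ref{thm:lower})
gives the lower bounds $2$, $3$, and~$4$ at once.

\emph{Infinite hierarchies.}  Following~\cite{fm13}, we use nested
combs and a level that one transducer changes by at most one.  Our
level counts disjoint subtrees instead of branching positions along
paths, which reduces the proof to the pigeonhole principle.

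Sections \ref{sec:notation} and~\ref{sec:model} fix the notation and
the model.  The three parts of the proof then occupy Sections
\ref{sec:upper}, \ref{sec:lower}, and~\ref{sec:inf}.

\section{Notation}
\label{sec:notation}
Relations are composed from left to right:
$\tau\cmp\tau'=\{(t,u)\mid\exists s\colon(t,s)\in\tau,\
(s,u)\in\tau'\}$.  The notation extends to classes of relations, and
exponents denote repeated composition.  All our classes~$\mathcal C$
contain the identities, so $\mathcal C^n\subseteq\mathcal C^{n+1}$.
If equality holds for some~$n$, then it holds for all larger~$n$.

The set of trees over a ranked alphabet~$\Sigma$ is~$T_\Sigma$, and
$T_\Sigma(X)$ is the set of trees whose leaves may also be variables
from~$X$.  Variables do not count as symbols.  A tree is \emph{linear}
if no variable occurs twice in it.  Positions are words of positive
integers, $\varepsilon$ is the root, and $t|_w$ is the subtree of~$t$
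at~$w$.  If $v$ is a prefix of~$w$, possibly $w$ itself, then we write
$v\preceq w$ and say that $v$ is \emph{above}~$w$ and $w$ is
\emph{below}~$v$.  Two positions are \emph{comparable} if one is above
the other.  A \emph{$k$-path} is a sequence of $k$~positions in which
each is the parent of the next.  The \emph{height} of a tree is the
largest~$k$ for which it has a $k$-path.  For a binary symbol~$\sigma$
and a nullary symbol~$\alpha$ we use the list notation
\[ [t_1,\dots,t_k]=\sigma(t_1,\sigma(t_2,\dots\sigma(t_k,\alpha)\dots)). \]

We need two textbook facts~\cite{gs84}.  The regular tree languages
are those generated by regular tree grammars or, equivalently,
accepted by nondeterministic top-down tree automata.  For finitely
many regular subsets of~$T_\Sigma$ there is a congruence of finite
index on~$T_\Sigma$ that \emph{saturates} them, which means that each
of them is a union of congruence classes.

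\section{Linear extended top-down tree transducers}
\label{sec:model}

\begin{definition}
  A \emph{transducer} $M=(Q,\Sigma,\Delta,I,R)$ consists of a finite
  set~$Q$ of states, ranked alphabets $\Sigma$ and~$\Delta$, a set
  $I\subseteq Q$ of initial states, and a finite set~$R$ of rules
  $\ell\xrightarrow{q}r$.  In a rule, $q\in Q$, the trees
  $\ell\in T_\Sigma(X)$ and $r\in T_\Delta(X)$ are linear, and every
  variable of~$r$ occurs in~$\ell$.  The variables of~$r$ are
  \emph{kept}, and the other variables of~$\ell$ are \emph{deleted}.
  The rule assigns a state~$q_x$ to each kept variable~$x$ and a
  regular \emph{look-ahead} $L_x\subseteq T_\Sigma$ to each deleted
  variable~$x$.

  Let $(M_q)_{q\in Q}$ be the least family of relations that is closed
  under the rules in the following sense: if $(t_x,u_x)\in M_{q_x}$
  for all kept~$x$ and $t_x\in L_x$ for all deleted~$x$, then
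  $(\ell[x\gets t_x],\,r[x\gets u_x])\in M_q$.  The transformation
  computed by~$M$ is $\bigcup_{q\in I}M_q$ and is also denoted by~$M$.
\end{definition}

These transformations form the class~$\XTR$.  The rule format
of~\cite{fm13} is obtained by writing a private copy of~$q_x$ for each
kept~$x$ and a new state with look-ahead~$L_x$ for each deleted~$x$.
The transducer is \emph{$\varepsilon$-free} if no left-hand side is a
variable, \emph{strict} if no right-hand side is a variable,
\emph{nondeleting} if no variable is deleted, and \emph{without
look-ahead} if always $L_x=T_\Sigma$.  A nondeleting transducer is
thus without look-ahead, and exchanging the sides of its rules yields
a transducer for the inverse transformation.  The \emph{copy rule} for
a symbol~$\sigma$ is $\sigma(x_1,\dots,x_k)\to\sigma(x_1,\dots,x_k)$.

\begin{example}
  \label{ex:witness}
  Let $\sigma$, $\gamma$, $\alpha$ have ranks $2$, $1$, $0$.  The
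  transducer~$Z$ has the states $p$ (initial) and~$q$ and the
  following rules, in which the state or look-ahead of a variable is
  shown after a colon and $L=\{\gamma^i(\alpha)\mid i\geq0\}$:
  \[ \sigma(x{:}p,y{:}p)\xrightarrow{p}\sigma(x,y),\qquad
     \sigma(x{:}p,y{:}L)\xrightarrow{p}x,\qquad
     \gamma(x{:}q)\xrightarrow{p,q}\gamma(x),\qquad
     \alpha\xrightarrow{p,q}\alpha. \]
  No tree in the domain of~$Z$ has a~$\sigma$ below a~$\gamma$.  The
  transducer~$Y$ has one state, the three copy rules, and the rotation
  $\sigma(\sigma(x,y),z)\to\sigma(x,\sigma(y,z))$.  We have $Z\in\FR$
  and $Y,Y^{-1}\in\cE$.
\end{example}

A pair $(t,u)\in M_q$ has a \emph{derivation}.  This is a finite tree
whose \emph{nodes} are rule applications, with one child for each kept
variable.  A node~$\nu$ links a position $\inp(\nu)$ of~$t$ to a
position $\out(\nu)$ of~$u$.  Both are~$\varepsilon$ for the root, and
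for the child that belongs to~$x$ they are extended by the positions
of~$x$ in $\ell$ and~$r$, respectively.  We call these positions
\emph{input cuts} and \emph{output cuts}.  Every position of~$u$ is
\emph{written} by exactly one node, as a symbol of its right-hand
side.  Every position of~$t$ is either \emph{read} by exactly one
node, as a symbol of its left-hand side, or it is \emph{deleted}; that
is, it lies in a tree substituted for a deleted variable.  A
\emph{bound} for~$M$ is an integer $c\geq1$ such that no side of a
rule has more than $c$~positions.

\begin{lemma}[links, cf.~\cite{mal11,fm13}]
  \label{lm:links}
  Consider a derivation of $(t,u)$ in a transducer~$M$ with bound~$c$.
  \begin{enumerate}
  \item[\textup{(L1)}] If $\nu$ is a proper ancestor of~$\mu$, then
    $\inp(\nu)\preceq\inp(\mu)$ and $\out(\nu)\preceq\out(\mu)$.  The
    first inequality is proper if $M$ is $\varepsilon$-free, and the
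    second if $M$ is strict.  Incomparable nodes have incomparable
    input cuts and incomparable output cuts.
  \item[\textup{(L2)}] Every $c$-path of~$u$ contains an output cut.
    Every $c$-path of~$t$ contains an input cut or a deleted position.
    If $M$ is $\varepsilon$-free, then no position above an input cut
    is deleted.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (L1) is immediate from the definition, since distinct variables of a
  rule side have incomparable positions.  A position of~$u$ that is
  not a cut is written by the same node as its parent.  A $c$-path
  without a cut would therefore give a right-hand side with
  $c+1$~positions.  The same holds for undeleted positions of~$t$.
  Finally, if $M$ is $\varepsilon$-free, then $\inp(\nu)$ is read
  by~$\nu$, whereas everything below a deleted position is deleted.
\end{proof}

We also recall why $M_q^{-1}(K)$ is regular for every class~$K$ of a
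congruence of finite index on~$T_\Delta$.  Take the pairs $(q,K)$ as
nonterminals.  For every rule $\ell\xrightarrow{q}r$ and all
classes~$K_x$ with $r[x\gets K_x]\subseteq K$, let $(q,K)$
produce~$\ell$, with $(q_x,K_x)$ in place of each kept~$x$ and the
start symbol of a grammar for~$L_x$ in place of each deleted~$x$.
Then $(q,K)$ generates $M_q^{-1}(K)$.

\section{Five classes that are closed at a finite power}
\label{sec:upper}
All transducers in this section are $\varepsilon$-free.  We first show
that two of them can be merged if they cut the intermediate tree at
the same position often enough.  By enlarging alphabets, we may assume
that the output alphabet of the first transducer~$M$ is the input
alphabet of the second transducer~$N$.  Let $D$ and~$D'$ be
derivations of $(t,s)\in M_p$ and $(s,u)\in N_q$ for some states $p$
and~$q$.  A \emph{joint} is an output cut of~$D$ that is an input cut
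of~$D'$ or is deleted in~$D'$.

\begin{lemma}[merging]
  \label{lm:merge}
  Suppose that
  \begin{enumerate}
  \item[\textup{(a)}] every left-hand side of~$N$ contains exactly one
    symbol, or
  \item[\textup{(b)}] $M$ is strict and there is a~$k$ such that, for
    all $D$ and~$D'$ as above, every $k$-path of~$s$ contains a joint.
  \end{enumerate}
  Then $M\cmp N$ is computed by one $\varepsilon$-free transducer.  It
  is strict if $M$ and~$N$ are, and nondeleting if $M$ and~$N$ are.
\end{lemma}

\begin{proof}
  Fix a congruence of finite index that saturates the look-aheads
  of~$N$.  From each pair $D,D'$ we extract one rule, which performs
  both derivations down to the next joints.

  Among the non-root nodes of~$D$ whose output cut is a joint, let $V$
  be the set of topmost ones.  Let $D_0$ be $D$ without the
  subderivations at~$V$.  In case~(a) every output cut is a joint, so
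  $D_0$ is a single node.  In case~(b) a node~$\mu$ of depth~$k$ has
  $|\out(\mu)|\geq k$, so there is a joint other than~$\varepsilon$
  above $\out(\mu)$, and $\mu\notin D_0$ by~(L1).  In both cases the
  size of~$D_0$ is bounded independently of $D$ and~$D'$.

  Call $\nu\in V$ \emph{live} if $\out(\nu)=\inp(\nu')$ for a
  node~$\nu'$ of~$D'$, which is unique by~(L1).  Let $D'_0$ be $D'$
  without the subderivations at these nodes~$\nu'$; it may be empty.
  A position below $\out(\nu)$ with $\nu\in V$ is deleted in~$D'$ or
  is read in the subderivation at~$\nu'$.  Hence $D'_0$ reads only
  positions written by~$D_0$.  Each of its nodes reads at least one,
  so its size is bounded as well.

  Plug the left-hand sides of~$D_0$ together to a tree~$\ell$,
  renaming variables apart, and the right-hand sides of~$D'_0$ to a
  tree~$r$.  In both trees, a variable~$x_\nu$ takes the place of the
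  subderivation removed at $\nu$ or~$\nu'$.  Let $p_\nu$ and~$q_\nu$
  be the states of $\nu$ and~$\nu'$.  We form the rule
  $\ell\xrightarrow{(p,q)}r$, in which
  \begin{itemize}
  \item $x_\nu$ has the state $(p_\nu,q_\nu)$ if $\nu$ is live,
  \item $x_\nu$ has the look-ahead $M_{p_\nu}^{-1}(K)$ otherwise,
    where $K$ is the class of $s|_{\out(\nu)}$, and
  \item the variables deleted in~$D_0$ retain their look-ahead.
  \end{itemize}
  Up to renaming of variables, only finitely many rules arise.  Let
  $H$ be the transducer with these rules whose initial states are the
  pairs of initial states.  We claim that $H_{(p,q)}=M_p\cmp N_q$.

  The inclusion~$\supseteq$ follows by induction on the size of~$t$:
  apply the rule extracted from $D$ and~$D'$ to the pairs
  $(t|_{\inp(\nu)},u|_{\out(\nu')})$ for live~$\nu$, whose inputs are
  smaller than~$t$.  For~$\subseteq$ we check that the family
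  $(M_p\cmp N_q)$ is closed under each extracted rule.  Admissible
  values for the variables provide a pair $(t_\nu,s_\nu)\in M_{p_\nu}$
  for each $\nu\in V$, where $(s_\nu,u_\nu)\in N_{q_\nu}$ if $\nu$ is
  live and $s_\nu$ is congruent to $s|_{\out(\nu)}$ otherwise.  Let
  $\tilde s$ be $s$ with the trees~$s_\nu$ put at the positions
  $\out(\nu)$.  Then $D_0$ extends to a derivation from the new input
  to~$\tilde s$.  Passing from $s$ to~$\tilde s$ changes no symbol
  read by~$D'_0$, and it replaces the subtrees deleted by~$D'_0$ with
  congruent ones.  So $D'_0$ extends to a derivation from~$\tilde s$
  to the new output, which proves the claim.

  The transducer~$H$ is $\varepsilon$-free because $D_0$ contains the
  root of~$D$.  If $M$ is strict, then $\out(\nu)\neq\varepsilon$ for
  all $\nu\in V$, so $D'_0$ contains the root of~$D'$, and $H$
  inherits strictness from~$N$.  If neither $M$ nor~$N$ deletes, then
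  all nodes of~$V$ are live and $H$ does not delete.
\end{proof}

Let $\cT$ and~$\cU$ be the classes computed by the $\varepsilon$-free
transducers with exactly one symbol in every left-hand side and in
every right-hand side, respectively.  Let $\QR\subseteq\cE$ be the
class of finite-state relabelings, whose rules have the form
$\sigma(x_1,\dots,x_k)\to\delta(x_1,\dots,x_k)$.
Lemma~\ref{lm:merge} yields
\begin{equation}
  \label{eq:merge}
  \FR\cmp\cT\subseteq\FR,\qquad
  \cE\cmp\QR\subseteq\cE,\qquad
  \cU\cmp\SR\subseteq\SR.
\end{equation}
The first two inclusions are instances of~(a).  In the third, every
position of~$s$ is an output cut, so (b) holds by~(L2).

Next we split transducers.  Let $z$ be a side of a rule~$\rho$ that is
not a variable.  Its \emph{tagged copy}~$z^\rho$ is obtained by
omitting the deleted variables and replacing the symbol at each
position~$w$ by a new symbol $\langle\rho,w\rangle$ of the resulting
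rank.  A tree assembled from tagged copies, one fixed for each rule,
can be taken apart in only one way, because the root of each copy
names its rule.  A rule $z\to z^\rho$, or a nondeleting rule
$z^\rho\to z$, can be \emph{chopped}: with a new state for each
non-root symbol position of~$z$, we replace it by rules that read one
symbol and write one symbol.

\begin{lemma}[stripes]
  \label{lm:stripes}
  $\cE\cmp\cE\cmp\mathcal C\subseteq\cE\cmp\mathcal C$ for
  $\mathcal C\in\{\cE,\SR\}$.
\end{lemma}

\begin{proof}
  Consider a composition $N\cmp M\cmp N'$ of transducers of the three
  kinds, with a common bound~$c$.  Add a counter to the states of~$M$
  that records the depth of the current derivation node modulo~$2c$.
  A rule $\rho=(\ell\to r)$ of~$M$ is \emph{early} if its counter is
  in $\{0,\dots,c-1\}$, and \emph{late} otherwise.  Let
  $m_\rho=r^\rho$ if $\rho$ is early and $m_\rho=\ell^\rho$ if it is
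  late.  Let $A$ have the rules $\ell\to m_\rho$, and let $B$ have the
  rules $m_\rho\to r$, with all states as in~$M$.  An output of~$A$
  determines the derivation that produced it, so $M=A\cmp B$.  Now
  chop the late rules of~$A$ and the early rules of~$B$.  Both
  transducers are $\varepsilon$-free, strict, and nondeleting.

  In a derivation of~$A$, a $3c^2$-path of the input meets at least
  $3c$~left-hand sides of the rules as they were before chopping.
  Their counters are consecutive, so it meets $c$~late ones in a row.
  All positions read by late rules are now input cuts.  Thus the path
  contains a $c$-path of input cuts of~$A$, and by~(L2) one of these
  is an output cut of~$N$.  Lemma~\ref{lm:merge}(b) gives
  $N\cmp A\in\cE$.

  In the same way, the early rules ensure that every $3c^2$-path of an
  output of~$B$ contains a $c$-path of output cuts of~$B$.  By~(L2)
  one of these is an input cut of~$N'$ or is deleted by~$N'$.
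  Lemma~\ref{lm:merge}(b) gives $B\cmp N'\in\mathcal C$.
\end{proof}

The case $\mathcal C=\cE$ is the collapse theorem of Arnold and
Dauchet.  The other classes are reduced to Lemma~\ref{lm:stripes} by
three known decompositions~\cite{dau77,eng77,fm13}, whose proofs we
include.

\begin{lemma}[decomposition]
  \label{lm:dec}
  \textup{(i)}~$\FR\subseteq\cT\cmp\cE$.\quad
  \textup{(ii)}~$\SR\subseteq\cE\cmp\cU$.\quad
  \textup{(iii)}~$\FR\subseteq\QR\cmp\cF$ and
  $\SR\subseteq\QR\cmp\cS$.
\end{lemma}

\begin{proof}
  In each case we write the given transducer as $A\cmp B$.

  (i) For a rule $\rho=(\ell\to r)$ in which $r$ is not a variable,
  $A$ gets the chopped rule $\ell\to\ell^\rho$, with the states and
  look-aheads of~$\rho$, and the one-state transducer~$B$ gets the
  rule $\ell^\rho\to r$.  A rule $\ell\to x$ is carried out by~$A$
  alone.  Using new states, it walks from the root of~$\ell$ to~$x$ by
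  rules $\sigma(x_1,\dots,x_k)\to x_i$.  The subtrees of~$\ell$ beside
  this path contain only deleted variables, so they describe regular
  languages, which $A$ checks by look-ahead.

  (ii) For a rule $\rho=(\ell\to\delta(r_1,\dots,r_k))$ with deleted
  variables $y_1,\dots,y_j$, let $A$ have the rule
  $\ell\to\rho(r_1,\dots,r_k,y_1,\dots,y_j)$, where $\rho$ is used as
  a new symbol.  The state of~$y_i$ runs a top-down automaton
  for~$L_{y_i}$ by means of copy rules.  The one-state transducer~$B$
  has the rules $\rho(x_1,\dots,x_{k+j})\to\delta(x_1,\dots,x_k)$ and
  the copy rules for the original output symbols.

  (iii) Take a congruence of finite index that saturates the
  look-aheads.  The relabeling~$A$, whose states are the classes,
  annotates every symbol with the classes of its direct subtrees.  By
  $\varepsilon$-freeness every deleted variable~$x$ has a parent in
  its left-hand side.  So $B$ can use the given rules without
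  look-ahead, their left-hand sides being annotated in all ways in
  which the class recorded for each deleted~$x$ is contained in~$L_x$.
\end{proof}

\begin{theorem}
  \label{thm:upper}
  For every $n\geq2$,
  \[ \cE^n\subseteq\cE^2,\qquad
     (\SR)^n\subseteq\cE\cmp\cS,\qquad
     (\FR)^n\subseteq\FR\cmp\cE^2\subseteq\cF^4. \]
  Hence $\cE$, $\cS$, and~$\SR$ are closed at power~$2$, the
  class~$\FR$ at power~$3$, and $\cF$ at power~$4$.
\end{theorem}

\begin{proof}
  The first inclusion follows from Lemma~\ref{lm:stripes}.  By
  Lemma~\ref{lm:dec} and~\eqref{eq:merge},
  \[ \SR\cmp\SR\subseteq\cE\cmp\cU\cmp\SR\subseteq\cE\cmp\SR
     \qquad\text{and}\qquad
     \FR\cmp\FR\subseteq\FR\cmp\cT\cmp\cE\subseteq\FR\cmp\cE. \]
  We iterate these, apply Lemma~\ref{lm:stripes}, and remove the
  look-ahead by Lemma~\ref{lm:dec}(iii):
  \begin{align*}
    (\SR)^n&\subseteq\cE^{n-1}\cmp\SR\subseteq\cE\cmp\SR
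      \subseteq\cE\cmp\QR\cmp\cS\subseteq\cE\cmp\cS,\\
    (\FR)^n&\subseteq\FR\cmp\cE^{n-1}\subseteq\FR\cmp\cE^2
      \subseteq\QR\cmp\cF\cmp\cE^2\subseteq\cF^4.\qedhere
  \end{align*}
\end{proof}

\section{Least power of closedness}
\label{sec:lower}
One transformation shows that all these powers are minimal.  Let
$\tau=Z\cmp Y\cmp Y^{-1}$, with the transducers of
Example~\ref{ex:witness}.  Given a list of padded pairs, it can remove
the padding, flatten the list, and pair the entries again with an
offset of one.

\begin{theorem}
  \label{thm:lower}
  $\tau\notin\cF\cmp\FR\cmp\FR$.
\end{theorem}

\begin{proof}
  Suppose that $\tau=N_1\cmp N_2\cmp N_3$ for $\varepsilon$-free
  transducers with a common bound~$c$, where $N_1$ is without
  look-ahead.  Let
  \[ e=\gamma^c(\alpha),\qquad g=\gamma^{c^3(c+2)}(\alpha),\qquad
     a_0=\sigma(g,g),\qquad a_{i+1}=\sigma(a_i,e), \]
  and consider
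  \[ s_0=[\,\underbrace{a_{c^2},\dots,a_{c^2}}_{c+1}\,]
     \qquad\text{and}\qquad
     s_3=[\,g,\underbrace{a_0,\dots,a_0}_{c},g\,]. \]
  Both trees contain $2c+2$ copies of~$g$, and $(s_0,s_3)\in\tau$ by
  way of $[a_0,\dots,a_0]$ and $[g,\dots,g]$.  So there are trees
  $s_1,s_2$ and derivations~$D_j$ of $(s_{j-1},s_j)\in N_j$ for
  $j=1,2,3$.  Nothing is deleted in~$D_1$.  Otherwise, as $N_1$ has no
  look-ahead, we could replace a deleted subtree by
  $\gamma(\sigma(\alpha,\alpha))$ and remain in the domain of~$\tau$,
  which contains no tree with a~$\sigma$ below a~$\gamma$.

  \smallskip\noindent\emph{Marks.}
  In each~$s_j$ we choose $2c+2$ numbered, pairwise incomparable
  positions, the \emph{marks}, whose subtrees have height at least
  $h_j=c^j(c+2)$.  In~$s_3$ we take the roots of the copies of~$g$.
  Let $j\geq1$, and let $w_i$ be the $i$-th mark of~$s_j$.  By~(L2) an
  $h_j$-path starting at~$w_i$ contains $h_{j-1}$ output cuts
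  of~$D_j$.  Choose a node for each of them, and let $\nu_i$ be the
  topmost of these nodes.  By~(L1) their input cuts are distinct and
  lie on one path starting at $\inp(\nu_i)$.  We take $\inp(\nu_i)$ as
  the $i$-th mark of~$s_{j-1}$.  Since $w_i\preceq\out(\nu_i)$, the
  nodes~$\nu_i$ are pairwise incomparable, and so are the new marks.

  The \emph{cluster} of a position of~$s_j$ is the set of all~$i$ such
  that the position is above the $i$-th mark.  Positions above a
  common mark are comparable, so two clusters of the same tree are
  nested or disjoint.  Moreover, for every node~$\mu$ of~$D_j$:
  \begin{equation}
    \label{eq:cluster}
    \text{if the cluster of $\inp(\mu)$ or of $\out(\mu)$ has at least
    two elements, then the two are equal.}
  \end{equation}
  Indeed, by~(L1) the node~$\mu$ is then comparable with two of
  the~$\nu_i$.  So $\inp(\mu)$ and $\out(\mu)$ are each comparable
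  with two marks, and hence neither is below a mark.  Therefore $i$
  belongs to either cluster if and only if $\mu$ is comparable
  with~$\nu_i$.

  A subtree of~$s_0$ of height at least $c+2$ contains the leaf of a
  copy of~$g$.  There are as many such leaves as marks, so every mark
  is above exactly one of them, and every copy of~$g$ contains exactly
  one mark.  The copies of~$a_0$ in~$s_0$ thus partition
  $\{1,\dots,2c+2\}$ into \emph{pairs}.  It will not matter which
  partition this is.

  \smallskip\noindent\emph{Every pair~$P$ is a cluster of~$s_2$.}
  In the entry of~$s_0$ that contains the marks of~$P$, the roots of
  $a_{c^2},\dots,a_1$ form a $c^2$-path of positions with cluster~$P$.
  Since $D_1$ deletes nothing, (L2) gives input cuts
  $\inp(\mu_1)\prec\dots\prec\inp(\mu_c)$ on this path.  For $i<c$,
  the copy of~$e$ at the right child of $\inp(\mu_i)$ also contains an
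  input cut $\inp(\lambda)$.  By~(L1), $\out(\lambda)$ is comparable
  with $\out(\mu_i)$ but not with $\out(\mu_{i+1})$, so these two
  positions differ.  Hence $\out(\mu_1)\prec\dots\prec\out(\mu_c)$.
  By~\eqref{eq:cluster} these positions have cluster~$P$, and so do
  all positions between them.  We have found a $c$-path of~$s_1$ with
  cluster~$P$ throughout.  It lies above a mark, which is an input cut
  of~$D_2$.  By~(L2) it has no deleted position and thus contains an
  input cut of~$D_2$.  Now \eqref{eq:cluster} shows that $P$ is a
  cluster of~$s_2$.

  \smallskip\noindent\emph{Parity.}
  The positions $2,22,\dots,2^c$ on the right spine of~$s_3$ form a
  $c$-path, and their clusters have the sizes $2c+1,2c-1,\dots,3$.
  One of these positions is an output cut of~$D_3$.
  By~\eqref{eq:cluster}, $s_2$ has a cluster~$O$ of odd size at
  least~$3$.  Every pair is a smaller cluster of the same tree, so it
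  is contained in~$O$ or disjoint from~$O$.  Hence $O$ is a union of
  pairs and has even size, a contradiction.
\end{proof}

\begin{corollary}
  \label{cor:lower}
  $(\FR)^2\subsetneq(\FR)^3$ and $\cF^3\subsetneq\cF^4$, and none of
  $\cE$, $\cS$, and~$\SR$ is closed under composition.
\end{corollary}

\begin{proof}
  We have $\tau\in(\FR)^3\subseteq\cF^4$ by Theorem~\ref{thm:upper},
  whereas $(\FR)^2$ and~$\cF^3$ are contained in $\cF\cmp\FR\cmp\FR$.
  Furthermore, $Y\cmp Y^{-1}$ is in~$\cE^2$ but not in~$\FR$, since
  otherwise $\tau\in(\FR)^2$.  This settles the last statement because
  $\cE\subseteq\cS\subseteq\SR\subseteq\FR$.
\end{proof}

\section{Infinite composition hierarchies}
\label{sec:inf}
It remains to treat \ef nl-XT${}={}$\ef nl-XT$^{\mathrm R}$ and the
classes without the prefix~`\ef', all of which lie between snl-XT
and~$\XTR$.  Transducers need no longer be $\varepsilon$-free.

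Let $k\geq2$.  Every tree is \emph{$(0,k)$-branching}.  A tree is
\emph{$(d+1,k)$-branching} if it has $(d,k)$-branching subtrees at
$k$~pairwise incomparable positions.

\begin{lemma}
  \label{lm:branch}
  Let $M$ be a transducer with bound~$c$, and let $(t,u)\in M$.  If
  $u$ is $(d+1,ck)$-branching, then $t$ is $(d,k)$-branching.
\end{lemma}

\begin{proof}
  Fix a derivation of $(t,u)$.  We show by induction on~$d$ that if
  $u|_w$ is $(d+1,ck)$-branching, then $t|_{\inp(\nu)}$ is
  $(d,k)$-branching for some node~$\nu$ with $w\prec\out(\nu)$.  This
  suffices, because a tree with a $(d,k)$-branching subtree is itself
  $(d,k)$-branching.

  Consider the node that writes~$w$, and let $V$ be the set of its
  children~$\nu$ with $w\prec\out(\nu)$.  Then $|V|\leq c$, and
  by~(L1) every node~$\mu$ with $w\prec\out(\mu)$ lies in the
  subderivation at some $\nu\in V$.  If $d=0$, then $u|_w$ has more
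  than $c$~positions, so $V$ is not empty, and any $\nu\in V$ will do.
  If $d>0$, then the induction hypothesis and~(L1) give $ck$~pairwise
  incomparable nodes~$\mu$ such that $w\prec\out(\mu)$ and
  $t|_{\inp(\mu)}$ is $(d-1,k)$-branching.  At least $k$ of them lie
  in the subderivation at the same $\nu\in V$.  Their input cuts are
  pairwise incomparable and below $\inp(\nu)$, so $t|_{\inp(\nu)}$ is
  $(d,k)$-branching.
\end{proof}

\begin{theorem}
  \label{thm:inf}
  If $\textup{snl-XT}\subseteq\mathcal C\subseteq\XTR$ or
  $\mathcal C=\ef\textup{nl-XT}$, then
  $\mathcal C^n\subsetneq\mathcal C^{n+1}$ for all $n\geq1$.
\end{theorem}

\begin{proof}
  Let $G$ be the one-state transducer with the copy rules for $\sigma$
  and~$\alpha$ and the rule $x\to\sigma(\alpha,x)$.  Then
  $G\in\textup{snl-XT}$ and $G^{-1}\in\ef\textup{nl-XT}$.  Since
  nondeleting transducers can be inverted, both statements follow once
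  we show that $G^{n+1}\notin(\XTR)^n$.

  Suppose that $G^{n+1}$ is a composition of $n$~transducers with a
  common bound~$c$.  Let $b_0=\alpha$ and $b_{d+1}=[b_d,\dots,b_d]$,
  with $2c^n$~entries.  We have $(b_0,b_1)\in G$, and the copy rules
  then give $(b_d,b_{d+1})\in G$ for all~$d$ by induction.  Hence
  $(\alpha,b_{n+1})\in G^{n+1}$.  The tree~$b_{n+1}$ is
  $(n+1,2c^n)$-branching.  Applying Lemma~\ref{lm:branch} $n$~times,
  we find that $\alpha$ is $(1,2)$-branching, although it has only one
  position.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

The same argument covers the class $\mathrm B(\mathrm l,\mathrm c)$,
whose hierarchy is also shown to be infinite in~\cite{fm13}.  It
consists of the relations $\{(\psi(s),\varphi(s))\mid s\in L\}$ with
$L$ regular, $\psi$ a linear tree homomorphism, and $\varphi$ a
nondeleting tree homomorphism that may copy.  It contains~$G^{-1}$.
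For the inverse of such a relation, take as nodes the positions of~$s$
that $\psi$ does not delete.  Define their output cuts in~$\psi(s)$ as
before, and their input cuts in~$\varphi(s)$ by following the leftmost
occurrence of each variable.  Then (L1) holds, and every output
position is written by exactly one node, as part of a right-hand side
of bounded size.  The proof of Lemma~\ref{lm:branch} uses nothing
else, so $(G^{-1})^{n+1}\notin\mathrm B(\mathrm l,\mathrm c)^n$.

\end{document}
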